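\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2.4pc}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\AutL}{\operatorname{Aut}^*}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\LF}{\operatorname{LF}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Sloc}{\mathbf{S}}
\newcommand{\W}[1]{\Wr^{#1}_{\delta\in\Delta}\Sym(N_\delta)}
\newcommand{\sk}{\langle\Delta,N\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\markdef}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
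\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[Isometry groups of ultrametric spaces]{Isometry groups of ultrametric spaces:
representation and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camerlo, Marcone and Motto Ros answered Krasner's problem for Polish ultrametric spaces
by means of generalized wreath products. We answer it for all ultrametric spaces,
without separability or completeness, both for abstract and for topological groups. In
the Polish case we obtain a normal form whose only parameter is a countable labeled
forest, and we prove that the abstract group determines this forest whenever its center
is trivial. It follows that non-exact spaces have isometry groups that no exact space
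has. We also show that topological isomorphism between isometry groups of Polish
ultrametric spaces is Borel bireducible with graph isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

A metric $d$ is an \markdef{ultrametric} when $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all
points $x,y,z$. Any two of its balls are nested or disjoint. Isometries therefore permute
a forest of balls, and one expects them to form an iterated wreath product. The following
question asks for a precise statement; see \cite[Section 1]{CMM} for its history and for
references to the early work.

\begin{problem}[Krasner, 1956]\label{prob:K}
Which groups are the isometry groups of ultrametric spaces?
\end{problem}

Fe\u{\i}nberg treated compact spaces, and Nosova and Fe\u{\i}nberg spherically complete
ones, using the generalized wreath products of Holland \cite{Hol}. Malicki \cite{Mal}
treated the Polish spaces that are locally non-rigid and exact, where \markdef{exact}
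means that the distance between any two orbits of the isometry group is attained. The
strongest result so far is due to Camerlo, Marcone and Motto Ros
\cite[Theorem 1.1]{CMM}, and it also answers the topological version of the question
posed by Gao and Kechris \cite[Problem 10.10]{GK}. It identifies the isometry groups of
\emph{Polish} ultrametric spaces with the products $\W{\Sloc}$, where $\Delta$ is a
countable tree with levels and $\Sloc$ is a countable family of local domains satisfying
Holland's maximum condition. Alternatively, $\Sloc$ can be traded for a system of
projections $\boldsymbol\pi$ on the finitely supported functions.

Our first theorem removes all assumptions on the space. A forest is called \emph{real} if
it has a real-valued height function with a mild gap property
(Definition~\ref{def:real}). Every countable forest is real.

\begin{theorem}\label{thm:A}
The following classes of groups coincide up to algebraic isomorphism:
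\begin{enumerate}
\item isometry groups of arbitrary ultrametric spaces,
\item isometry groups of complete ultrametric spaces,
\item isometry groups of locally compact ultrametric spaces,
\item products $\W{\Sloc}$, where $\Delta$ is a real forest, the $N_\delta$ are nonzero
cardinals, and $\Sloc$ is a family of local domains satisfying the maximum condition.
\end{enumerate}
Classes {\upshape(2)--(4)} also coincide up to topological isomorphism. As topological
groups, the members of {\upshape(1)} are exactly the stabilizers, in the groups from
{\upshape(4)}, of sets of ends along which the height tends to $0$.
\end{theorem}

The proof respects density characters, and the requirement that $\Delta$ be real is
sharp (Corollary~\ref{cor:sharp}).

In the Polish case we eliminate the parameters $\Sloc$ and $\boldsymbol\pi$. To each
countable \emph{reduced} skeleton $\sk$ (Definition~\ref{def:reduced}) we attach a single
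group, its \emph{generic} wreath product.

\begin{theorem}\label{thm:B}
Up to topological isomorphism, the isometry groups of Polish ultrametric spaces are
exactly the groups $\W{\gen}$ with $\sk$ countable and reduced. If such a group has
trivial center, then its algebraic isomorphism type determines $\sk$ up to isomorphism.
\end{theorem}

Thus the centerless groups in this class correspond bijectively to the countable reduced
skeletons in which no minimal element has label $2$. The hypothesis on the center cannot
be dropped (Example~\ref{ex:cube}), and we do not list all the coincidences that a center
can cause. Part~(3) of the next theorem nevertheless provides complete invariants for the
whole class. All three parts answer questions from \cite[Section 7]{CMM}.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item The homogeneous discrete, the homogeneous, the exact, and the arbitrary Polish
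ultrametric spaces give four different classes of isometry groups, even up to algebraic
isomorphism.
\item Two Polish ultrametric Urysohn spaces have isomorphic isometry groups if and only
if their distance sets are order-isomorphic and either both or neither have infimum $0$.
\item Topological isomorphism between isometry groups of Polish ultrametric spaces is
Borel bireducible with graph isomorphism.
\end{enumerate}
\end{theorem}

For comparison, isomorphism of arbitrary closed subgroups of $\Sym(\omega)$ is a
universal analytic equivalence relation \cite{DDS}.

Several of our tools have predecessors. Trees of balls, their quotients by the isometry
group, and local domains are used as in \cite{GS,Mal,CMM}. Choosing coordinates along a
well-order is the classical device behind embedding theorems of Hahn--Holland type.
Theorem~\ref{thm:rigid} belongs to the same circle of ideas as Rubin's extensive study of
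the reconstruction of trees from their automorphism groups \cite{Rub} and the rigidity
theorem of Lavreniuk and Nekrashevych \cite{LN}, and special cases of it may be derivable
from those works. Our proof is independent of them. It adapts Wilson's basal subgroups
(see \cite{GW}) to forests with leaves. The upper bound in Theorem~\ref{thm:C}(3) follows
the scheme of Kechris, Nies and Tent \cite[Theorem 3.1]{KNT}; the new point is the
canonical countable family of open subgroups that this scheme requires.

Section~\ref{sec:forests} introduces colored forests, and Section~\ref{sec:wreath} relates
them to wreath products. Section~\ref{sec:rigid} recovers the forest from the group. The
representation and uniqueness theorems are proved in Section~\ref{sec:main}, and
Section~\ref{sec:add} contains the results on Urysohn spaces and on complexity.

\section{Preliminaries}

Metric spaces are nonempty, $B(x,r)=\{y: d(x,y)<r\}$, and $\Iso(U)$ carries the topology
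of pointwise convergence. Permutation groups carry the topology of pointwise convergence
on a discrete set. As in \cite{CMM}, $\simeq$ denotes algebraic and $\cong$ topological
isomorphism. We write $S_n=\Sym(n)$, and $H\wr\Sym(C)$ is the unrestricted wreath product
$H^C\rtimes\Sym(C)$. The stabilizer of an object $x$ is $G_x$, and the pointwise
stabilizer of a set $A$ is $G_{(A)}$. We set $\sup\emptyset=0$.

In a partial order, $\up p=\{q:q\ge p\}$ and $\dn p=\{q:q\le p\}$, and similarly for sets.
A \markdef{forest} is a partial order in which each $\up p$ is a chain; thus forests
branch downwards. A \markdef{tail} is a nonempty upward closed chain, and an
\markdef{end} is a tail without a lower bound. Ends are maximal chains, and two tails
contained in a common chain are nested. A \markdef{join} is a least upper bound.

\section{Colored forests}\label{sec:forests}

A \markdef{skeleton} $\sk$ is a forest $\Delta$, possibly empty, with a nonzero cardinal
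\markdef{label} $N_\delta$ for each $\delta\in\Delta$. It is \markdef{countable} if
$\Delta$ and all labels are countable.

\begin{defin}
A \markdef{model} of $\sk$ is a forest $P$ of \markdef{nodes} with a surjective
\markdef{coloring} $P\to\Delta$, $p\mapsto[p]$, satisfying the following conditions.
\begin{enumerate}[label={\upshape(M\arabic*)}]
\item The coloring maps each $\up p$ isomorphically onto $\up[p]$. The node of color
$\gamma$ in $\up p$ is written $p|_\gamma$.
\item If $\delta\le[q]$, then some $p\le q$ has color $\delta$.
\item Say that $p$ and $q$ \markdef{disagree at} $\gamma$ if $\gamma\ge[p],[q]$ and
$p|_\gamma\ne q|_\gamma$. If they disagree at some color, then they disagree at a
largest one.
\item Call two nodes \markdef{siblings} if they have the same color and the same strict
upper bounds. The class $C(p)$ of siblings of $p$, called its \markdef{family}, has
size $N_{[p]}$.
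\end{enumerate}
The group of color-preserving automorphisms of $P$ is $\AutL(P)$. The model is
\markdef{homogeneous} if this group is transitive on each color.
\end{defin}

\begin{lemma}\label{lem:orbits}
Let a group $G$ act on a forest $P$. Suppose that distinct comparable nodes lie in
different orbits, and that whenever $g$ moves $p$ there is a largest node in $\up p$
moved by $g$. Then $P$, colored by its orbits, is a homogeneous model of a skeleton
$\langle P/G,N\rangle$.
\end{lemma}

\begin{proof}
Put $[p]\le[q]$ if $p\le gq$ for some $g$. The first assumption gives antisymmetry and
(M1). Transitivity on each color gives (M2) and (M4). In (M3) we may pass to
$p|_\gamma,q|_\gamma$ and assume $q=gp$. Then $p$ and $q$ disagree exactly at the colors
of the nodes in $\up p$ moved by $g$.
\end{proof}

For the rest of the section, $P$ is a homogeneous model and $G=\AutL(P)$. Put
\[
T=\{t\in P: N_{[t]}\ge2\},\qquad c_p=T\cap\up p,\qquad \FF=\{C(t):t\in T\}.
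\]
A family lies \emph{below} a node $u$ if its members are strictly below $u$. Setting
$C<D$ when $C$ lies below a member of $D$ makes $\FF$ a forest.

If $g\in G$ moves $p$, then by (M3) there is a largest node in $\up p$ moved by $g$. We
call it the \markdef{top node} of $g$ above $p$. It is sent to a sibling, so it belongs
to $T$. Hence $G$ acts faithfully on $T$ and $G_p=G_{(c_p)}$. Also, $G_C$ consists of the
elements fixing all strict upper bounds of the family $C$.

Let $R_t$ consist of the elements of $G$ that move only nodes strictly below $t$, let
$Q_t=G_{(\dn t)}$, and let $R_C$ consist of the elements that move only nodes of $\dn C$.
A node outside $\dn t$ lies above a node of $\dn t$ if and only if it lies above $t$. We
may therefore glue automorphisms along any set of disjoint cones $\dn t$, provided that
the nodes $t$ are permuted within their families. This gives the following facts.
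\begin{itemize}[leftmargin=2pc]
\item $G_t=R_t\times Q_t$.
\item Any two distinct siblings $t,t'$ are exchanged by a \markdef{swap}, that is, by an
involution in $G$ fixing everything outside $\dn t\cup\dn t'$.
\item For $t\in C\in\FF$ we have $R_C\simeq R_t\wr\Sym(C)$, and $G_t$ is a maximal
subgroup of $G_C$.
\item For pairwise incomparable $C_i\in\FF$, the full product $\prod_iR_{C_i}$ is a
subgroup of $G$.
\end{itemize}

\begin{lemma}\label{lem:over}
Let $p\in P$ and $G_p\le H\le G$.
\begin{enumerate}
\item If $v$ is the top node above $p$ of some $h\in H$, then $G_{C(v)}\le H$.
\item If $g\notin H$ and $u$ is the top node of $g$ above $p$, then $H\le G_u$.
\item The subgroups containing $G_p$ form a chain. If $p\in T$, then $G_{C(p)}$ is the
least subgroup properly containing $G_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $R_{hv}\le G_p$, hence $R_v=h^{-1}R_{hv}h\le H$. Also $Q_v\le G_p$. Thus $H$
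contains the maximal subgroup $G_v$ of $G_{C(v)}$, and $h\in G_{C(v)}\setminus G_v$.

(2) If $h\in H$ moved $u$, its top node $v$ above $p$ would satisfy $v\ge u$. Then
$g\in G_{C(u)}\le G_{C(v)}\le H$.

(3) By (1), $H$ is the union of $G_p$ and some members of the chain
$\{G_{C(v)}:v\in c_p\}$.
\end{proof}

\begin{lemma}\label{lem:incl}
Let $C\in\FF$ and $u\in T$. If $G_C\le G_u$, then either $C$ lies below $u$, or
$C(u)=\{u,u'\}$ and $C$ lies below $u'$. Consequently, $C<D$ if and only if $G_C\le G_u$
for some $u\in D$.
\end{lemma}

\begin{proof}
If $C$ lies below neither $u$ nor some sibling $u'\ne u$, then a swap of $u$ and $u'$
belongs to $G_C\setminus G_u$. Moreover, $C$ lies below at most one member of $C(u)$.
\end{proof}

\section{Generalized wreath products}\label{sec:wreath}

\subsection{Local domains}

We recall \cite[Definitions 5.6 and 5.7]{CMM}, for forests and full symmetric groups. A
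\markdef{family of local domains} $\Sloc$ is a union of nonempty sets
$\Sloc_\delta\subseteq\prod_{\gamma\ge\delta}N_\gamma$ such that restriction maps
$\Sloc_\delta$ onto $\Sloc_\gamma$ whenever $\delta\le\gamma$, and $\Sloc_\delta$ is
closed under changing the value at $\delta$. The group $\W{\Sloc}$ consists of the
permutations of $\Sloc$ that preserve each $\Sloc_\delta$ and commute with restrictions.
(The further condition in \cite{CMM} is automatic here, by \cite[Lemma 5.14]{CMM}.) The
family is \markdef{locally homogeneous} if this group is transitive on each
$\Sloc_\delta$.

The support of $z$ is $\{\gamma:z(\gamma)\ne0\}$. The \markdef{maximum condition}, written
$\Sloc\subseteq\Sloc^{\Max}$, says that no support contains an infinite increasing
sequence. The family of all finitely supported functions is $\Sloc^{\LF}$, and its group
is $\W{\LF}$.

\begin{proposition}\label{prop:coord}
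A family of local domains $\Sloc\subseteq\Sloc^{\Max}$, ordered by reverse inclusion, is
a model with $\AutL(\Sloc)=\W{\Sloc}$. Every model is isomorphic to such a family, and
every countable model is isomorphic to one contained in $\Sloc^{\LF}$.
\end{proposition}

\begin{proof}
The first assertion is immediate, with (M3) following from the maximum condition.

Given a model $P$, fix a well-order $\prec$ of $P$, of type at most $\omega$ if $P$ is
countable. For a family $C$ of color $\delta$, let $m(C)$ be the $\prec$-least node of
$\dn C$. Choose a bijection $\ell\colon C\to N_\delta$ that sends the member above $m(C)$
to $0$. Put $z_p(\gamma)=\ell(p|_\gamma)$. The map $p\mapsto z_p$ commutes with
restrictions and is injective by (M3). Its range is a family of local domains by (M2)
and (M4).

If $q<q'$ and $\ell(q')\ne0$, then $m(C(q'))\prec m(C(q))$, because $m(C(q))$ lies in
$\dn q'$ and $m(C(q'))$ does not. So the nodes $m(C(p|_\gamma))\preceq p$ strictly
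decrease as $\gamma$ increases in the support of $z_p$. This gives the maximum condition,
and finiteness of the support when $P$ is countable.
\end{proof}

From now on we identify models with families of local domains.

\subsection{Real skeletons}

\begin{defin}\label{def:real}
A \markdef{height function} on a forest $\Delta$ is a strictly increasing map
$\lambda\colon\Delta\to(0,1]$ such that
\begin{equation}\label{eq:R}
\sup\lambda(\up\gamma\sd\up\gamma')<\lambda(\delta)
\qquad\text{whenever }\gamma,\gamma'<\delta .
\end{equation}
A forest, or a skeleton, is \markdef{real} if it admits a height function.
\end{defin}

Suborders of real forests are real. A countable forest $\{\delta_0,\delta_1,\dots\}$ is
real, as witnessed by $\lambda(\delta)=\sum\{2^{-n-1}:\delta_n\le\delta\}$.

In a model put $\lambda(p)=\lambda([p])$. This is again a height function. Indeed, let
$p,p'<q$. The color of a node in $\up p\sd\up p'$ either lies in $\up[p]\sd\up[p']$ or is
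a color at which $p$ and $p'$ disagree, and the largest color of the latter kind is
strictly below $[q]$.

An end $e$ of a model $\Sloc$ is \markdef{null} if $\inf\lambda(e)=0$. For a set $E$ of
null ends, $\W{\Sloc,E}$ denotes the setwise stabilizer of $E$ in $\W{\Sloc}$, with the
subspace topology.

\subsection{Generic wreath products}

\begin{defin}\label{def:reduced}
A skeleton is \markdef{reduced} if every $\delta$ with $N_\delta=1$ satisfies the
following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item the set $\{\gamma>\delta:N_\gamma\ge2\}$ is nonempty, has no least element, and is
coinitial in $\{\gamma:\gamma>\delta\}$;
\item $\delta$ is minimal, or it is the join of two incomparable elements.
\end{enumerate}
A countable model is \markdef{generic} if, whenever $p$ and $q$ disagree nowhere and their
colors have a common upper bound, their colors have a join.
\end{defin}

\begin{proposition}\label{prop:generic}
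Every countable reduced skeleton has a generic model. Every finite partial map between
two generic models of it that preserves colors, and preserves and reflects disagreement
at each color, extends to an isomorphism. In particular, the generic model is unique and
homogeneous.
\end{proposition}

\begin{proof}
\emph{Existence.} Enumerate $\Delta$ without repetitions as $(\delta_n)_n$, and put
$c_{mn}=\up\delta_m\cap\up\delta_n$. We choose
$a_n\in\prod_{\gamma\ge\delta_n}N_\gamma$ so that, for all $m<n$:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $a_m$ and $a_n$ differ at finitely many points of $\up\gamma$, for each
$\gamma\in c_{mn}$;
\item they differ at infinitely many points of $c_{mn}$, if this is a tail without least
element.
\end{enumerate}
Let $a_0=0$. For $n>0$ let $c=c_{kn}$ be the largest of the sets $c_{mn}$ with $m<n$. Let
$a_n$ equal $a_k$ on $c$ and $0$ elsewhere, with the following exception. If $c$ is a
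tail without least element, then by (a) it contains a coinitial sequence
$\gamma_0>\gamma_1>\cdots$ with labels at least $2$. We then choose the values
$a_n(\gamma_i)$ so that $a_n$ differs from $a_m$ at infinitely many $\gamma_i$, for each
$m<n$ with $c_{mn}=c$.

Condition (i) is inherited from $a_k$, and (ii) holds by construction if $c_{mn}=c$. If
$c_{mn}\subsetneq c$, then $c_{mn}=c_{mk}$ and $a_n$ differs from $a_k$ at finitely many
points of this set, so (ii) is inherited too.

Let $\Sloc_{\delta_n}$ consist of all finite modifications of $a_n$. By (i), this is a
countable family of local domains. Each support is a finite union of finite sets and
decreasing sequences, so the maximum condition holds. By (ii), the model is generic.

\emph{Extension.} Let $f\colon A\to P'$ be a map as in the statement, with
$A\subseteq P$ finite. It extends to a color-preserving isomorphism from $\up A$ onto
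$\up f(A)$. Let $p\notin\up A$ have color $\delta$, and put $c=\up p\cap\up A$. For a
back-and-forth argument it suffices to find $p'$ of color $\delta$ with
$\up p'\cap\up f(A)=f(c)$. Put $A_c=\{q\in A:c\subseteq\up q\}$, which is nonempty if $A$
is.

Suppose first that $p$ disagrees with some $q\in A_c$. Let $\gamma$ be the largest color
of disagreement, and let $u=p|_\gamma$. Then $c$ is the set of strict upper bounds of
$u$, so $C(u)\cap\up A$ is a finite proper subset of $C(u)$. It is mapped by $f$ onto
$C'\cap\up f(A)$, where $C'$ is the family of $f(q)|_\gamma$. Since $|C'|=|C(u)|$, there
is $u'\in C'\setminus\up f(A)$. Any $p'\le u'$ of color $\delta$ works.

Otherwise, for each $q\in A_c$ the common upper bounds of $\delta$ and $[q]$ are exactly
the colors occurring in $c$. By genericity, $c$ is empty or has a least element. Hence
(M2) provides $p'$ of color $\delta$ with $f(c)\subseteq\up p'$. If
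$\up p'\cap\up f(q)\not\subseteq f(c)$ for some $q\in A$, then $q\in A_c$, and $\delta$
and $[q]$ have a common upper bound not occurring in $c$. This is impossible.
\end{proof}

The \markdef{generic wreath product} $\W{\gen}$ is the group $\AutL(P)$ of the generic
model $P$. If any two elements of $\Delta$ with a common upper bound have a join, then
$\Sloc^{\LF}$ is generic and we recover $\W{\LF}$.

We now reduce an arbitrary countable homogeneous model $P$ to a generic one. Keep the
notation of Section~\ref{sec:forests}. A \markdef{fork} is a tail of $T$ that has no least
element and equals $c_s\cap c_t$ for some $s,t\in T$ that disagree nowhere. Let
$\widetilde P$ consist of the tails $c_t$ for $t\in T$, the forks, and the ends of $T$
with countable $G$-orbit. Order it by reverse inclusion and color it by $G$-orbits.

\begin{proposition}\label{prop:normal}
\leavevmode
\begin{enumerate}
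\item $\widetilde P$ is the generic model of a countable reduced skeleton, and
$\AutL(\widetilde P)\cong\AutL(P)$.
\item If $P$ is the generic model of a reduced skeleton, then $p\mapsto c_p$ is an
equivariant order isomorphism of $P$ onto $\widetilde P$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $T\ne\emptyset$. First, an end $e$ of $T$ has countable orbit if and only if
$e=c_p$ for some $p\in P$. Indeed, if the orbit is countable, then the closed subgroup
$G_e$ is open by the Baire category theorem, so it contains $G_{(F)}$ for a finite
$F\subseteq P$. If $e\ne c_p$ for all $p\in F$, then some $t\in e$ lies outside $\up F$. A
swap at a node of $e$ below $t$ would fix $F$ and move $e$. The converse is clear.

It follows that $\widetilde P$ is countable, that each of its elements is contained in
some $c_p$, and that each $c_p$ is contained in one of its elements.

(1) Distinct nested tails use different sets of colors, so they lie in different orbits.
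If $g$ moves $c\in\widetilde P$, then $c$ contains a top node $u$ of $g$, and $c_u$ is
the largest element above $c$ moved by $g$. So Lemma~\ref{lem:orbits} applies. The family
of $c_t$ has size $N_{[t]}$. A tail without least element is the union of the elements
strictly above it, so its label is $1$.

Suppose that $c,c'\in\widetilde P$ disagree nowhere and that their colors have a common
upper bound. The common upper bounds are then the colors of the elements of
$\widetilde P$ contained in the tail $c\cap c'$. We claim that
$c\cap c'\in\widetilde P$, so that its color is the join. If not, $c\cap c'$ has no least
element, and there are $s\in c\setminus c'$ and $t\in c'\setminus c$. These nodes disagree
nowhere and $c_s\cap c_t=c\cap c'$, so $c\cap c'$ is a fork after all. This proves
genericity. It also shows that the color of a fork $c_s\cap c_t$ is the join of the
colors of $c_s$ and $c_t$, and is distinct from both. As ends are minimal in
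$\widetilde P$, condition (b) holds. Condition (a) is clear.

Since $G_p=G_{(c_p)}$, the action of $G$ on $\widetilde P$ is a topological embedding. Let
$f\in\AutL(\widetilde P)$. For $p\in P$, some $g\in G$ agrees with $f$ on an element of
$\widetilde P$ containing $c_p$, and hence on all $c_t$ with $t\in c_p$. Put
$\bar f(p)=gp$. This does not depend on $g$, and the same $g$ serves for all $q\ge p$. So
$\bar f$ preserves colors and order, and the same construction applied to $f^{-1}$ gives
its inverse. Thus $\bar f\in G$, and it induces $f$.

(2) We first show that $c_q\supseteq c_p$ implies $q\le p$. This is trivial for $p\in T$.
If $p\notin T$, then by (a) every strict upper bound of $p$ lies above $q$. If
$[q]\le[p]$, then $q|_{[p]}$ is a sibling of $p$, and so equals $p$. Otherwise, $p$ and
$q$ disagree nowhere and the common upper bounds of their colors form the set
$\{\gamma:\gamma>[p]\}$. This contradicts genericity. So $p\mapsto c_p$ is an order
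embedding.

Let $p\notin T$. If $[p]$ is minimal, then $c_p$ is an end by what we just proved.
Otherwise $[p]$ is the join of two smaller colors, which by (a) we may take with labels
at least $2$. Nodes $s,t<p$ of these colors show that $c_p$ is a fork.

Conversely, ends with countable orbit have the form $c_p$. If $s,t$ witness that $c$ is a
fork, then their colors have a join $\gamma$, and $c=c_p$ for $p=s|_\gamma$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section $P$ is a homogeneous model of any cardinality and $G=\AutL(P)$. A
\markdef{leaf} is a minimal element of $T$; thus $t\in T$ is a leaf if and only if
$R_t=1$. A node of $T$ is \markdef{small} if it is a leaf, or if the nodes of $T$ strictly
below it form a single family of size $3$. In the latter case $R_t\simeq S_3$. The other
nodes of $T$ are \markdef{big}.

These properties depend only on the color, and we apply them to families too. A family in
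$\FF$ is \markdef{exceptional} if it lies below a small node, and $\FF^*$ is the set of
the other members of $\FF$. The small members of $\FF^*$ are called \markdef{bottom}
families.

\begin{theorem}\label{thm:rigid}
Let $P,P'$ be homogeneous models of arbitrary skeletons, and let
$\varphi\colon\AutL(P)\to\AutL(P')$ be an algebraic isomorphism between centerless
groups. Then there is an order isomorphism $\theta\colon\FF^*\to\FF'^*$ such that
\[
\theta(gC)=\varphi(g)\theta(C)\qquad\text{and}\qquad|\theta(C)|=|C|,
\]
and such that $C$ consists of small non-leaves if and only if $\theta(C)$ does. In
particular, the labeled forests $\{\delta:N_\delta\ge2\}$ of the two skeletons are
isomorphic.
\end{theorem}

\subsection{Basal subgroups}

\begin{lemma}\label{lem:center}
The group $G$ is centerless if and only if no family consists of two leaves. In this case
all $R_t$ are centerless, and if $t$ is big, then $R_t$ has no abelian subgroup of index
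at most $2$.
\end{lemma}

\begin{proof}
Suppose that $z$ has a top node $u\in C$ and centralizes $R_C$. Then $R_u=R_{zu}$, so $u$
is a leaf. Moreover $z$ induces a nontrivial central element of $\Sym(C)$, so $|C|=2$. If
$z\in R_t$, then $R_C\le R_t$. Hence $G$ and all $R_t$ are centerless when no family
consists of two leaves. If such a family exists, then the product of the swaps in all
families of its color is central.

Let $G$ be centerless and $t$ big. If some non-leaf $s\in T$ lies strictly below $t$,
then $R_t$ contains $R_s\times R_{s'}$ for a sibling $s'\ne s$. Otherwise $R_t$ contains
$S_3\times S_3$ or $S_4$. Neither $S_4$ nor a product of two nonabelian groups has an
abelian subgroup of index at most $2$.
\end{proof}

Assume from now on that $G$ is centerless. Call $B\le G$ \markdef{basal} if $B$ is
nontrivial, centerless and not isomorphic to $S_3$, and every conjugate of $B$ either
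equals $B$ or commutes with $B$ elementwise. Write $N(B)$ for the normalizer. Distinct
conjugates of $B$ intersect trivially, so
\begin{equation}\label{eq:norm}
\text{an element normalizing a nontrivial subgroup of }B\text{ belongs to }N(B).
\end{equation}
If $u$ is big, then $R_u$ is basal and $N(R_u)=G_u$.

\begin{lemma}\label{lem:transp}
A swap of two leaves normalizes every basal subgroup.
\end{lemma}

\begin{proof}
Such a swap $\sigma$ acts on $T$ as a transposition $(x\,y)$. Suppose that
$\sigma\notin N(B)$, so that $B$ and $\sigma B\sigma$ generate their direct product. For
$b\in B$, the element $\hat b=b^{-1}\sigma b\sigma$ commutes with $b$ and has the same
order as $b$. It is also a product of two transpositions. Thus every $b\ne1$ has order
$2$ or $3$ and does not commute with $\sigma$.

If $b$ has order $3$, then $\hat b$ is a $3$-cycle moving $x$ and $y$, and $b$ rotates its
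support nontrivially. So $b$ or $b^{-1}$ sends $x$ to $y$. Let $b_1,b_2\in B$ have order
$3$ and send $x$ to $y$. The element $a=\sigma b_1^{-1}\sigma$ centralizes $B$ and also
sends $x$ to $y$, so $b_iy=b_iax=ab_ix=ay$ for $i=1,2$. Hence $b_2^{-1}b_1$ commutes with
$\sigma$, and $b_1=b_2$.

Being nonabelian, $B$ therefore has exactly one subgroup of order $3$. This subgroup is
normal, and it is its own centralizer because there are no elements of order $6$. So
$B\simeq S_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:top}
If $B$ is basal and $t$ is a top node of some $b\in B$, then $G_{C(t)}\le N(B)$.
\end{lemma}

\begin{proof}
Let $C=C(t)$. Suppose first that $t$ is a leaf, so that $|C|\ge3$. The finitary symmetric
group $F$ on $C$ normalizes $B$ by Lemma~\ref{lem:transp}. The element $b$ normalizes $F$
without centralizing it, so $B\cap F$ is a nontrivial normal subgroup of $F$. It contains
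the least such subgroup, which is the alternating group or, for $|C|=4$, the Klein group.
That subgroup is normal in $G_C$, and \eqref{eq:norm} applies.

Now suppose that $t$ is not a leaf. For $r\in R_t$ put
\[
\hat r=rbr^{-1}b^{-1}=r\cdot(br^{-1}b^{-1})\in R_t\times R_{bt}.
\]
We claim that $R_t\le N(B)$. For small $t$ this follows from Lemma~\ref{lem:transp}. Let
$t$ be big, and suppose that $H=R_t\cap N(B)$ is a proper subgroup of $R_t$. If
$r\in R_t\setminus H$, then $b$ commutes with $rbr^{-1}$, so
\[
r\cdot(br^{-1}b^{-1})=\hat r=b\hat rb^{-1}=(brb^{-1})\cdot(b^2r^{-1}b^{-2}).
\]
Since $t\ne bt\ne b^2t$, restriction to $\dn bt$ gives $r=r^{-1}$. So all elements of
$R_t\setminus H$ are involutions. Each of them inverts $H$ by conjugation, whence $H$ is
abelian. If the index of $H$ exceeds $2$, then some product of two elements outside $H$
lies outside $H$. It both centralizes and inverts $H$, so $R_t$ has exponent $2$ and is
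abelian. In either case Lemma~\ref{lem:center} is contradicted.

By the claim, $\hat r\in B$ and $[r,r']=[\hat r,r']\in B$ for all $r,r'\in R_t$. Thus $B$
contains the nontrivial group $[R_t,R_t]$, which is normal in $G_t$. By \eqref{eq:norm},
$G_t\le N(B)$. Since $b\in N(B)$, Lemma~\ref{lem:over}(1) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:big}
The groups $G_u$ with $u$ big are exactly the subgroups that, for some $g\in G$, are
maximal among the normalizers of basal subgroups not containing $g$.
\end{proposition}

\begin{proof}
Let $B$ be basal and $g\notin N(B)$. Take a top node $t$ of an element of $B$. By
Lemma~\ref{lem:top}, $g\notin G_{C(t)}$, so the top node $u$ of $g$ above $t$ exists and
satisfies $u>t$. By Lemma~\ref{lem:over}(2), $N(B)\le G_u$.

Suppose that $u$ is small, so that $R_u\simeq S_3$. Apply Lemmas~\ref{lem:top}
and~\ref{lem:incl} to all top nodes of elements of $B$. They show that either
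$B\le R_u$, or $C(u)=\{u,gu\}$ and $B\le R_u\times R_{gu}$. In the second case this group
of order $36$ contains $B\times gBg^{-1}$. In both cases $|B|\le6$, which is impossible
for a basal subgroup. So $u$ is big, $N(B)\le N(R_u)=G_u$, and $g\notin G_u$.

Conversely, let $u$ be big and let $g$ swap $u$ with a sibling. By
Lemma~\ref{lem:over}(2), $G_u$ is maximal among all subgroups not containing $g$.
\end{proof}

\subsection{Recovering the families}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We describe $\FF^*$ and the action on it in purely group-theoretic terms.

\emph{Big families.} Proposition~\ref{prop:big} identifies the groups $G_u$ with $u$ big.
From $G_u$ we obtain $G_C$, for $C=C(u)$, by Lemma~\ref{lem:over}(3). We also obtain
$|C|=[G_C:G_u]$, and the set $\{G_v:v\in C\}$ of $G_C$-conjugates of $G_u$. This set
determines $C$. Indeed, if $G_u=G_v$, then a swap moving $v$ moves $u$, so
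$C(u)\le C(v)$, and symmetrically.

\emph{Bottom families.} These are pairwise incomparable, all nodes of $T$ strictly above
them are big, and every small node lies in $\dn C$ for a bottom family $C$. Hence
\[
K:=\bigcap_{u\text{ big}}G_u=\prod_{C\text{ bottom}}R_C .
\]
Each factor is either $\Sym(C)$ with $|C|\ge3$, or $S_3\wr\Sym(C)$ with $|C|\ge2$. In both
cases it is centerless and has a least nontrivial normal subgroup $M_C$. In the first
case $M_C$ is the finitary alternating group or the Klein group. In the second case it is
$\bigoplus_C\mathbb Z_3$, because taking one or two commutators with a coordinate $S_3$
turns any nontrivial element into a nontrivial element of a single coordinate
$\mathbb Z_3$. The isomorphism type of $M_C$ thus determines both the case and $|C|$.

Suppose that $K=X\times Y$. Then one of $X,Y$, say $Y$, meets a given $R_C$ trivially. So
$R_C$ centralizes $Y$, and $R_C\le X$ because $Y$ is centerless. If all $R_C$ lie in the
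same factor, then the other factor centralizes them all and is trivial. Therefore the
$R_C$ are exactly the minimal nontrivial direct factors of $K$. The group $R_C$
determines $C$, and its normalizer in $G$ is $G_C$.

\emph{The order.} For $C,D\in\FF^*$, Lemma~\ref{lem:incl} shows that $C<D$ if and only if
$D$ is big and $G_C\le G_u$ for some $u\in D$.

All these descriptions are preserved by $\varphi$, and the action of $G$ on families
corresponds to conjugation. This defines $\theta$. Passing to orbits, $\theta$ matches the
non-exceptional colors with labels at least $2$. The remaining ones are restored by
placing one color with label $3$ immediately below each color of small non-leaves.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Arbitrary spaces}

Theorem~\ref{thm:A} is the conjunction of the next two theorems and
Corollary~\ref{cor:alg}.

\begin{theorem}\label{thm:all}
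For a topological group $G$ and an infinite cardinal $\kappa$, the following are
equivalent:
\begin{enumerate}
\item $G\cong\Iso(U)$ for an ultrametric space $U$ of density at most $\kappa$;
\item $G\cong\W{\Sloc,E}$ for a skeleton with a height function, a family of local
domains $\Sloc\subseteq\Sloc^{\Max}$ of size at most $\kappa$, and a set $E$ of null
ends.
\end{enumerate}
In {\upshape(2)} one may require the group to be transitive on each $\Sloc_\delta$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $G=\Iso(U)$. Replacing $d$ by $d/(1+d)$, assume $d<1$. The
\markdef{ball model} $P$ of $U$ consists of the pairs $(B(x,r),r)$ such that $r=2^{-n}$
for some $n\in\omega$, or $r=d(x,gx)>0$ for some $g\in G$. This condition does not depend
on the center $x$. Put $(B,r)\le(B',r')$ if $B\subseteq B'$ and $r\le r'$. A dense set
contains a center of every ball and realizes every nonzero distance, so $|P|\le\kappa$.

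If $g$ moves $(B(x,r),r)$, then $\rho=d(x,gx)\ge r$, and $(B(x,\rho),\rho)$ is the largest
node above it moved by $g$. By Lemma~\ref{lem:orbits}, $P$ is a homogeneous model whose
colors are the $G$-orbits.

The radius $\lambda$ is a height function on the skeleton. To check \eqref{eq:R}, choose
nodes $q,q'$ of colors $\gamma,\gamma'$ below one node of color $\delta$, with centers
$x,x'$. Then $\up q$ and $\up q'$ have the same nodes of radius greater than
$\max\{d(x,x'),\lambda(\gamma),\lambda(\gamma')\}$, and this number is less than
$\lambda(\delta)$.

The nodes whose ball contains $x$ form a null end $e_x$, and $x\mapsto e_x$ is injective.
Let $E=\{e_x:x\in U\}$. The stabilizer of $(B(x,r),r)$ is $\{g:d(x,gx)<r\}$, so $G$ embeds
topologically into the stabilizer of $E$ in $\AutL(P)$. To prove surjectivity we use the
formula
\begin{equation}\label{eq:dist}
d(x,y)=\max\{d(Gx,Gy),\ \sup\lambda(e_x\sd e_y)\}.
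\end{equation}
The inequality $\ge$ is clear. If $d(Gx,Gy)<r=d(x,y)$, choose $g$ with $d(gx,y)<r$. Then
$d(x,gx)=r$, so $(B(x,r),r)\in e_x\setminus e_y$. This proves \eqref{eq:dist}.

Let $f\in\AutL(P)$ stabilize $E$, and define a permutation $\psi$ of $U$ by
$e_{\psi(x)}=f(e_x)$. On each node of $e_x$, the map $f$ agrees with an element of $G$.
Hence $Gx$ and $G\psi(x)$ have the same closure. So $\psi$ preserves both terms on the
right of \eqref{eq:dist}. It is therefore an isometry, and it induces $f$. Now apply
Proposition~\ref{prop:coord}.

(2)$\Rightarrow$(1). We may assume that $P=\Sloc$ is nonempty. We proceed in three steps.

\emph{Step 1: a space of chains.} For each family $C$, including the singletons, add to
$P$ a minimal node with the same strict upper bounds as $C$. If $C$ has color $\delta$,
give this node a new color $\delta^+$ with label $1$ and height $\lambda(\delta)$. This
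changes the sets in \eqref{eq:R} by finitely many elements of smaller height than the
given upper bound, so $\lambda$ remains a height function. The topological group is
unchanged, and null ends remain null ends. Thus we may assume that every node lies above
a minimal one.

Let $Y=E\cup\{\up p:p\text{ minimal}\}$, with the ultrametric
$\rho(c,c')=\sup\lambda(c\sd c')$. For $c,c'\in Y$ and $q\in c$ we have
\begin{equation}\label{eq:ball}
q\in c'\iff\rho(c,c')<\lambda(q).
\end{equation}
The implication from right to left is clear. Conversely, let $q\in c'$. If $q$ is minimal,
then $c=c'$. Otherwise choose $p\in c$ and $p'\in c'$ strictly below $q$. Then
$c\sd c'\subseteq(\up p\sd\up p')\cup\dn p\cup\dn p'$, and we use that $\lambda$ is a
height function on $P$.

\emph{Step 2: rigid markers.} For an ordinal $\alpha$, let $X_\alpha$ be the tree of
finite non-increasing sequences of ordinals with first term $\alpha$. The subtrees at the
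immediate extensions of its root are copies of the $X_\beta$, $\beta\le\alpha$.

These trees are pairwise non-isomorphic. Otherwise let $\alpha$ be least such that
$X_\alpha$ is isomorphic to some $X_\beta$ with $\beta>\alpha$. Two of the subtrees at the
root of $X_\beta$ are copies of $X_\alpha$, so the same holds for $X_\alpha$. Then
$X_\gamma$ is isomorphic to $X_\alpha$ for some $\gamma<\alpha$, a contradiction. It
follows by induction on the length of sequences that each $X_\alpha$ is rigid.

For $k\in\omega$, let $X_{\alpha,k}$ be the set $X_\alpha$ with the ultrametric
\[
d(s,s')=2^{-k-1}(1+2^{-j})\qquad(s\ne s'),
\]
where $j\ge1$ is the length of the longest common initial segment. The points nearest to
$s$ are its proper extensions. So the metric determines the tree.

\emph{Step 3: the space.} Fix an injection $\alpha\colon\Delta\to\kappa$. For minimal $p$,
let $k(p)$ be the least $k$ with $2^{-k}\le\lambda(p)$. Obtain $U$ from $Y$ by replacing
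the point $\up p$ with a copy $Z_p$ of $X_{\alpha([p]),k(p)}$. By \eqref{eq:ball}, $U$ is
ultrametric, $Z_p=B(x,2^{-k(p)})$ for each $x\in Z_p$, and $\bigcup_pZ_p$ is dense. This
union has size at most $\kappa$ and is the set of isolated points of $U$.

Every $f\in\AutL(P)$ stabilizing $E$ induces an isometry of $U$. Conversely, let
$\psi\in\Iso(U)$. The distance from $x\in Z_p$ to its nearest points lies strictly between
$2^{-k(p)-1}$ and $2^{-k(p)}$, so it determines $k(p)$. Hence $\psi$ maps each $Z_p$ onto
some $Z_{p'}$. By Step~2, $[p']=[p]$ and $\psi$ is the canonical identification of the two
copies. So $\psi$ is determined by an isometry of $Y$ that preserves $E$ and the colors of
minimal nodes.

For $q\in P$, choose a minimal $p\le q$ and put $f(q)=p'|_{[q]}$. By \eqref{eq:ball}, this
isometry of $Y$ maps $\{c:q\in c\}$ onto $\{c:f(q)\in c\}$, and $f(q)$ does not depend on
$p$. Thus $f\in\AutL(P)$, and $f$ stabilizes $E$ and induces $\psi$.

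Finally, the stabilizer of an isolated point $x\in Z_p$ corresponds to the stabilizer of
$p$. These stabilizers generate the two group topologies, since the isolated points are
dense and every node lies above a minimal one.
\end{proof}

\begin{theorem}\label{thm:complete}
For a topological group $G$ and an infinite cardinal $\kappa$, the following are
equivalent, where $U$ ranges over ultrametric spaces of density at most $\kappa$:
\begin{enumerate}
\item $G\cong\Iso(U)$ for some complete $U$;
\item $G\cong\Iso(U)$ for some locally compact $U$;
\item $G\cong\Iso(U)$ for some uniformly discrete $U$;
\item $G\cong\W{\Sloc}$ for a real skeleton and a family of local domains
$\Sloc\subseteq\Sloc^{\Max}$ of size at most $\kappa$.
\end{enumerate}
In {\upshape(4)} one may require $\Sloc$ to be locally homogeneous.
\end{theorem}

\begin{proof}
Clearly (3) implies (1) and (2). Let $U$ be complete or locally compact, let $P$ be its
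ball model, and let $f\in\AutL(P)$. For $x\in U$, the small balls in $e_x$ are complete,
and so are their images under $f$, which are isometric to them. The balls in $f(e_x)$
therefore shrink to a point $y$, and $f(e_x)=e_y$. The same holds for $f^{-1}$. So $f$
stabilizes $E$, and $\Iso(U)\cong\AutL(P)$. This proves (4).

Given (4), replace $\lambda$ by $(1+\lambda)/2$ and apply the construction above with
$E=\emptyset$. All nonzero distances then exceed $1/4$, which gives (3).
\end{proof}

\begin{corollary}\label{cor:alg}
A group is algebraically isomorphic to the isometry group of an ultrametric space if and
only if it is algebraically isomorphic to some $\W{\Sloc}$ with $\Delta$ real and
$\Sloc\subseteq\Sloc^{\Max}$, where $\Sloc$ may be taken locally homogeneous.
\end{corollary}

\begin{proof}
Adding $1$ to all nonzero distances makes an ultrametric space uniformly discrete and does
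not change its isometries.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\sk$ be any skeleton with all labels at least $3$, and let
$\Sloc\subseteq\Sloc^{\Max}$ be locally homogeneous. Then $\W{\Sloc}$ is algebraically
isomorphic to the isometry group of an ultrametric space if and only if $\Delta$ is real.
\end{corollary}

\begin{proof}
The group is centerless by Lemma~\ref{lem:center}. If it is an isometry group, then
Corollary~\ref{cor:alg} and Theorem~\ref{thm:rigid} embed $\Delta$ into a real forest. The
converse is part of Corollary~\ref{cor:alg}.
\end{proof}

\subsection{Polish spaces}

The next two theorems prove Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:polish}
For a topological group $G$, the following are equivalent:
\begin{enumerate}
\item $G\cong\Iso(U)$ for a Polish ultrametric space $U$;
\item $G\cong\W{\Sloc}$ for a countable skeleton and a family of local domains
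$\Sloc\subseteq\Sloc^{\LF}$;
\item $G\cong\W{\gen}$ for a countable reduced skeleton.
\end{enumerate}
\end{theorem}

\begin{proof}
The ball model of a Polish space is countable and homogeneous, and its group is
$\Iso(U)$. So (1) implies (2) by Proposition~\ref{prop:coord}, and (3) by
Proposition~\ref{prop:normal}. The converses follow from Theorem~\ref{thm:complete}, as
countable forests are real.
\end{proof}

In a reduced skeleton, condition (a) shows that the colors of leaves are minimal. By
Lemma~\ref{lem:center}, $\W{\gen}$ is therefore centerless exactly when no minimal element
of $\Delta$ has label $2$.

\begin{theorem}\label{thm:unique}
Let $G$ and $G'$ be the generic wreath products over countable reduced skeletons $\sk$ and
$\langle\Delta',N'\rangle$, and suppose that $G$ is centerless. The following are
equivalent:
\begin{enumerate}
\item $G\simeq G'$;
\item $G\cong G'$;
\item $\sk$ and $\langle\Delta',N'\rangle$ are isomorphic as labeled forests.
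\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:generic} gives (3)$\Rightarrow$(2), so only (1)$\Rightarrow$(3)
remains. Let $P$ be the generic model of $\sk$. By Proposition~\ref{prop:normal}(2), $\sk$
is the skeleton of $\widetilde P$. We express it in terms of $\FF$.

For a tail $c$ of $T$ put $\hat c=\{C(t):t\in c\}$. This is an equivariant
inclusion-preserving bijection between the tails without least element of $T$ and those
of $\FF$, and it matches the ends. Its inverse sends $\hat c$ to the set of nodes of $T$
strictly above some family in $\hat c$.

Such a tail $c$ is a fork if and only if $\hat c=\up C\cap\up D$ for some $C,D\in\FF$.
Indeed, if $s,t$ witness that $c$ is a fork, take $C=C(s)$ and $D=C(t)$. Conversely, any
$s\in C$ and $t\in D$ lie below all of $c$. If they disagreed, then at the largest color
of disagreement they would lie below distinct members of a family in $\hat c$, which is
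impossible. So they disagree nowhere, and $c_s\cap c_t=c$.

Consequently $\sk$ is the set of $G$-orbits on the following tails of $\FF$, with the
order induced by reverse inclusion:
\begin{itemize}[leftmargin=2pc]
\item the tails $\up C$, labeled $|C|$;
\item the tails $\up C\cap\up D$ without least element, labeled $1$;
\item the ends with countable orbit, labeled $1$.
\end{itemize}
An exceptional family is minimal in $\FF$ and has an immediate successor in $\FF^*$. So
the last two collections are the same for $\FF^*$ as for $\FF$. The map $\theta$ from
Theorem~\ref{thm:rigid} thus induces an isomorphism between the two skeletons with their
exceptional colors removed. It extends to those colors as in the proof of that theorem.
\end{proof}

\begin{ex}\label{ex:cube}
The symmetry group of the cube is isomorphic to both $S_2\wr S_3$ and $S_2\times S_4$.
These are the generic wreath products over a two-element chain and a two-element
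antichain, respectively. So Theorem~\ref{thm:unique} fails already for a center of
order~$2$.
\end{ex}

\subsection{Homogeneous and exact spaces}

A space is \markdef{homogeneous} if its isometry group is transitive. Homogeneous spaces
are exact, so the four classes in Theorem~\ref{thm:C}(1) form an increasing sequence.

\begin{lemma}\label{lem:classes}
Let $P$ be the ball model of a Polish ultrametric space $U$ with $G=\Iso(U)\ne1$, and let
$\sk$ be the skeleton of $\widetilde P$.
\begin{enumerate}
\item If $U$ is exact, then any two elements of $\Delta$ with a common upper bound have a
join.
\item If $U$ is homogeneous, then $\Delta$ is linear.
\item If $U$ is homogeneous and discrete, then $\Delta$ has a least element.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c,c'\in\widetilde P$. There are $x,y\in U$ with $c\subseteq e_x$ and
$c'\subseteq e_y$.

(1) Moving $y$ and $c'$ by an isometry, we may assume that $d(x,y)=d(Gx,Gy)$. If
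$u\in e_x$ and $u'\in e_y$ have the same color and radius $r$, then $d(Gx,Gy)<r$, so
$u=u'$. Thus $c$ and $c'$ disagree nowhere, and genericity applies.

(2) Here we may assume that $x=y$, so that $c$ and $c'$ are nested.

(3) The tail $c_0=T\cap e_x$ has countable orbit, and every element of $\widetilde P$ is
contained in a translate of $c_0$. If $c_0$ is an end, then $c_0\in\widetilde P$. If it has
a lower bound $t\in T$, then $c_t$ contains $c_0$ and is contained in a translate of it,
so $c_0=c_t$. In both cases the color of $c_0$ is least in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
We give three centerless groups. By Theorem~\ref{thm:unique}, each has only one reduced
skeleton, so Lemma~\ref{lem:classes} applies to that skeleton.

The Cantor space $2^\omega$ with its usual ultrametric is homogeneous. Its skeleton is the
reverse $\omega^*$ of $\omega$ with all labels $2$, which has no least element.

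Two equilateral triangles of sides $1$ and $2$, at distance $3$ from each other, form an
exact space with group $S_3\times S_3$. Its skeleton is not linear.

Finally, place two incomparable elements with label $1$ below $\omega^*$, keeping the
labels $2$ on $\omega^*$. This skeleton is reduced, and the two new elements have common
upper bounds but no join. Its generic wreath product is the group of automorphisms of the
binary tree that preserve both the set of eventually $0$ branches and the set of
eventually $1$ branches. It is the isometry group of a Polish ultrametric space, but of no
exact one.
\end{proof}

By \cite[Theorem 6.12]{CMM}, the products $\W{\LF}$ over countable treeable skeletons are
isometry groups of exact spaces. The last example therefore shows that the projections in
\cite[Theorem 1.1(5)]{CMM} cannot simply be omitted.

\section{Additional results and open problems}\label{sec:add}

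\subsection{Urysohn spaces}

Let $D$ be a nonempty countable set of positive reals. The Polish ultrametric Urysohn
space $\mathbb U_D$ consists of the functions $x\colon D\to\omega$ whose support is finite
above each $\varepsilon>0$, with $d(x,y)=\max\{r:x(r)\ne y(r)\}$; see \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $\inf D=0$ or $D$ has a minimum, then
$\Iso(\mathbb U_D)\cong\Wr^{\LF}_{\delta\in D}\Sym(\omega)$. Otherwise $\mathbb U_D$ is the
discrete space of finitely supported functions, and the same formula holds after adding to
$D$ a least element with label $1$ (compare \cite[Theorem 6.7]{CMM}). These skeletons are
linear and reduced, and no label equals $2$. Now apply Theorem~\ref{thm:unique}, which
covers both algebraic and topological isomorphism.
\end{proof}

\subsection{The complexity of isomorphism}

For a topological group $G$, let $\NN_1(G)$ be the set of open subgroups $H$ for which
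there is a least subgroup properly containing $H$. Let $\NN_2(G)$ be the set of open
subgroups $H$ such that the subgroups containing $H$ form a chain, and $H$ contains no
finite intersection of members of $\NN_1(G)$. Put $\NN(G)=\NN_1(G)\cup\NN_2(G)$. The next
proposition makes no assumption on the center.

\begin{proposition}\label{prop:basis}
If $G$ is the isometry group of a Polish ultrametric space, then $\NN(G)$ is countable,
and its finite intersections form a neighborhood basis of the identity.
\end{proposition}

\begin{proof}
Write $G=\AutL(P)$ with $P$ countable and homogeneous. By Lemma~\ref{lem:over}(3),
$G_t\in\NN_1(G)$ for $t\in T$, and every $G_p$ either belongs to $\NN_2(G)$ or contains a
finite intersection of members of $\NN_1(G)$. This proves the second assertion.

Let $H$ be an open subgroup. Choose a finite $F\subseteq P$ with $G_{(F)}\le H$, and put
\begin{gather*}
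A=T\cap\up F,\qquad I=\{u\in A:Hu\subseteq A\},\\
Z=\{z\in A\setminus I: c_z\setminus\{z\}\subseteq I\},\qquad L=G_{(I\cup Z)} .
\end{gather*}
The set $Z$ is finite, and $G_{(F)}=G_{(A)}\le L$. The set $I$ is $H$-invariant and upward
closed in $T$. It is the union of its finitely many maximal chains, each of the form
$I\cap c_p$ with $p\in F$, and $H$ permutes these chains.

\begin{claim}\label{cl:L}
$L\le H$, and $H$ is generated by $L$ and finitely many further elements.
\end{claim}

\begin{proof}[Proof of the claim]
If $w\in T\setminus I$, then $hw\notin A$ for some $h\in H$. So $R_{hw}\le G_{(A)}$, and
$R_w\le H$. Suppose that $g\in L$ moves $p\in F$. Its top node above $p$ is not in
$I\cup Z$, so it lies strictly below some $w\in T\setminus I$. Write $g=rq$ with
$r\in R_w$ and $q\in Q_w$. Then $q\in L$, and $q$ moves fewer elements of $F$ than $g$. By
induction, $g\in H$.

The subgroup $H_0=H\cap G_{(I)}$ has finite index in $H$, and it preserves the finite
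union of families $V=\bigcup_{z\in Z}C(z)$. The group $L$ is the stabilizer in $H_0$ of a
tuple enumerating $Z$. It contains all swaps of siblings in the cofinite subset
$V\setminus A$ of $V$, so it has finitely many orbits on $V^{|Z|}$. Hence $H_0$ is a
finite union of double cosets of $L$.
\end{proof}

Since $L$ has countable index, each pair $(F,I)$ arises from only countably many $H$. Call
a tail of $T$ a \markdef{cut} if it has no least element, is not an end, and is not of the
form $c_t\setminus\{t\}$ with $t\in T$. A maximal chain of $I$ that is not a cut equals
$c_t$ or $c_t\setminus\{t\}$ with $t\in T$, or $c_p$ with $p\in F$. There are only
countably many such tails. It therefore suffices to show that, for $H\in\NN(G)$, no
maximal chain of $I$ is a cut.

Let $c$ be a maximal chain of $I$ without least element. Consider only those $u\in c$ that
belong to no other maximal chain of $I$; all sufficiently low $u\in c$ qualify. The orbit
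$Hu$ is finite. Put
\[
R(u)=\prod_{v\in Hu}R_v,\qquad H_u=H\cdot R(u).
\]
Since $H$ normalizes $R(u)$, the set $H_u$ is a subgroup. The $H_u$-orbit of $c$ is
infinite, as one sees from the swaps at the nodes of $c$ below $u$. In particular
$H_u\ne H$. On the other hand, every maximal chain of $I$ outside $Hc$ is fixed by $R(u)$,
and so has finite $H_u$-orbit.

\begin{claim}\label{cl:cut}
If $c$ is a cut, then $\bigcap_uH_u=H$.
\end{claim}

\begin{proof}[Proof of the claim]
We first check that each $x\in I\cup Z$ is fixed by $R(u)$ for all sufficiently low $u$.
If not, then $x$ lies strictly below every node of some chain $hc$ with $h\in H$, because
$Hc$ is finite. For $x\in I$ this contradicts the maximality of $hc$. For $x\in Z$,
maximality gives $hc=c_x\setminus\{x\}$, which is impossible for a cut.

Let $g\in\bigcap_uH_u$. By the above, $g$ and $g^{-1}$ map $I$ into $I$. Choose $u$ so that
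$R(u)$ fixes $Z$ pointwise, and write $g=hr$ with $h\in H$ and $r\in R(u)$. Then $r$
preserves $I$. Below each $v\in Hu$ the set $I$ is a chain, so $r$ fixes $I$ pointwise.
Hence $r\in L\le H$.
\end{proof}

If $H\in\NN_1(G)$, then $H$ is not an intersection of strictly larger subgroups. By
Claim~\ref{cl:cut}, no maximal chain of $I$ is a cut.

Let $H\in\NN_2(G)$. If all maximal chains of $I$ had lower bounds in $T$, then $L$ would
contain a finite intersection of groups $G_t$ with $t\in T$. So one of these chains, say
$c'$, is an end. Suppose that another one, say $c$, is a cut. Then $c$ and $c'$ lie in
different $H$-orbits. Comparing the sizes of their orbits shows that $H_u$ and $H_{u'}$
are incomparable for low $u\in c$ and $u'\in c'$. This contradicts $H\in\NN_2(G)$.
\end{proof}

We work in the Effros Borel space of closed subgroups of $\Sym(\omega)$, on which
topological isomorphism is an analytic relation \cite{KNT}. Let $\mathcal K$ be the set of
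those isomorphic to the isometry group of a Polish ultrametric space.
Theorem~\ref{thm:C}(3) refers to topological isomorphism on $\mathcal K$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
By Proposition~\ref{prop:generic}, whether a finite map on a generic model $P$ extends to
an automorphism is a Borel condition on a code for $P$. So $P\mapsto\AutL(P)$ is Borel
(finite models are padded with fixed points). By Theorem~\ref{thm:polish}, $\mathcal K$ is
analytic.

For the lower bound, send a linear order $\Delta$ on $\omega$ to
$\Wr^{\LF}_{\delta\in\Delta}\Sym(\omega)$. This map is Borel, and it is a reduction by
Theorem~\ref{thm:unique}. Isomorphism of countable linear orders is Borel bireducible with
graph isomorphism \cite{FS}.

For the upper bound, choose a dense sequence $(g_i)$ in each closed subgroup $G$ in a
Borel way \cite[12.13]{Kec}. For an open $H\le G$, the relation
$g_i\in\langle H,g_j\rangle$ is Borel: it says that $g_i\in wH$ for some word $w$ in $g_j$
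and those $g_k$ that lie in $H$. Having a least proper overgroup, and having linearly
ordered overgroups, are expressed from this relation by quantifying over $i$ and $j$.
Hence $H\in\NN_1(G)$ is a Borel relation.

The set of $G$ with $\NN_1(G)$ countable is coanalytic \cite[29.19]{Kec} and contains
$\mathcal K$. By analytic separation it has a Borel subset containing $\mathcal K$. On that
subset, the Lusin--Novikov theorem \cite[18.10]{Kec} enumerates $\NN_1(G)$ in a Borel way.
There the relation $H\in\NN_2(G)$ is Borel too. Repeating the argument, we obtain a Borel
enumeration of $\NN(G)$ on a Borel set containing $\mathcal K$.

We conclude as in \cite{KNT}. Let $M(G)$ be the countable structure whose elements are the
left cosets of members of $\NN(G)$. For each $n$, it carries the $2n$-ary relation stating
that two $n$-tuples lie in the same $G$-orbit. If it is finite, add infinitely many points
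that occur in no relation. This structure depends on $G$ in a Borel way, and
$G\cong G'$ implies that $M(G)$ and $M(G')$ are isomorphic.

By Proposition~\ref{prop:basis}, a group $G\in\mathcal K$ embeds topologically into the
symmetric group on these cosets. Its image is Polish, hence closed. So the image consists
of exactly the permutations that keep every tuple in its orbit, and $M(G)$ determines $G$
up to topological isomorphism. Finally, isomorphism of countable structures is Borel
reducible to graph isomorphism \cite{FS}.
\end{proof}

\subsection{Open problems}

The invariants $M(G)$ are complete, but they are less explicit than skeletons. It remains
to describe directly when two reduced skeletons having minimal elements with label $2$
give isomorphic groups.

For non-separable spaces with centerless group, Theorem~\ref{thm:rigid} recovers the
labeled forest $\{\delta:N_\delta\ge2\}$ and the action on $\FF^*$, but $\Sloc$ remains a
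parameter of the representation. We do not have a substitute for the generic model in that
setting.

\appendix
\section{Summarizing table}

In the first three rows, $\Delta$ is real and $\Sloc\subseteq\Sloc^{\Max}$. In the last
two, $\sk$ is countable and reduced.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|l|}
\hline
Spaces & Isometry groups & Up to & Reference\\
\hline\hline
arbitrary & $\W{\Sloc}$ & $\simeq$ & Cor.~\ref{cor:alg}\\
\hline
arbitrary & $\W{\Sloc,E}$ & $\cong$ & Thm.~\ref{thm:all}\\
\hline
complete, or locally compact & $\W{\Sloc}$ & $\cong$ & Thm.~\ref{thm:complete}\\
\hline
Polish & $\W{\gen}$ & $\cong$ & Thm.~\ref{thm:polish}\\
\hline
Polish, with centerless group & as above, $\sk$ unique & $\simeq$, $\cong$ &
Thm.~\ref{thm:unique}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{CMM} R.~Camerlo, A.~Marcone, and L.~Motto Ros,
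\emph{Isometry groups of Polish ultrametric spaces}, arXiv:2508.08480 (2025).

\bibitem{DDS} X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang,
\emph{Topological isomorphism of procountable groups is universal analytic},
arXiv:2609.20890 (2026).

\bibitem{FS} H.~Friedman and L.~Stanley,
\emph{A Borel reducibility theory for classes of countable structures},
J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{GK} S.~Gao and A.~S.~Kechris,
\emph{On the classification of Polish metric spaces up to isometry},
Mem. Amer. Math. Soc. \textbf{161} (2003), no.~766.

\bibitem{GS} S.~Gao and C.~Shao,
\emph{Polish ultrametric Urysohn spaces and their isometry groups},
Topology Appl. \textbf{158} (2011), 492--508.

\bibitem{GW} A.~Garrido and J.~S.~Wilson,
\emph{On subgroups of finite index in branch groups},
J. Algebra \textbf{397} (2014), 32--38.

\bibitem{Hol} W.~C.~Holland,
\emph{The characterization of generalized wreath products},
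J. Algebra \textbf{13} (1969), 152--172.

\bibitem{Kec} A.~S.~Kechris,
\emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KNT} A.~S.~Kechris, A.~Nies, and K.~Tent,
\emph{The complexity of topological group isomorphism},
J. Symbolic Logic \textbf{83} (2018), 1190--1203.

\bibitem{LN} Y.~Lavreniuk and V.~Nekrashevych,
\emph{Rigidity of branch groups acting on rooted trees},
Geom. Dedicata \textbf{89} (2002), 159--179.

\bibitem{Mal} M.~Malicki,
\emph{Separable ultrametric spaces and their isometry groups},
Forum Math. \textbf{26} (2014).

\bibitem{Rub} M.~Rubin,
\emph{The reconstruction of trees from their automorphism groups},
Contemporary Mathematics 151, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
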